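\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Sharp Fujita criterion for a weakly coupled system of porous medium and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition for the existence of non-trivial, non-negative global solutions to the system
$$
\partial_tu=\Delta u^m+v^p, \qquad \partial_tv=\Delta v^n+u^q,
$$
posed in $\real^N\times(0,\infty)$ with $pq>1$, is obtained. It covers all $p,q>0$ when $m,n>(N-2)_+/N$, all $m,n>0$ when $p,q\geq1$, and \emph{every critical case}. In the first range, the condition asks for an explicit quadratic inequality to hold somewhere on an explicit interval. Two phenomena occur which are absent for linear diffusion: global solutions may exist although \emph{both reactions are below their Fujita exponents}, and a point of the \emph{critical curve may belong to the range of global existence}. For $(N-2)_+/N<m=n\leq1$ and $p,q\geq1$, the critical curve is a translate of the one of Escobedo and Herrero.
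\end{abstract}

\section{Introduction}

This paper deals with the Fujita problem for the quasilinear reaction-diffusion system
\begin{subequations}
\begin{equation}\label{sys}
\partial_tu=\Delta u^m+v^p, \qquad \partial_tv=\Delta v^n+u^q, \qquad (x,t)\in\real^N\times(0,\infty),
\end{equation}
\begin{equation}\label{ic}
u(x,0)=u_0(x)\geq0, \qquad v(x,0)=v_0(x)\geq0, \qquad x\in\real^N,
\end{equation}
\end{subequations}
in dimension $N\geq1$ and with positive exponents $m,n,p,q$. The problem is to decide for which exponents a non-trivial solution can exist for all times. We always assume that $pq>1$, since otherwise the solutions independent of $x$ are global. The difficulty is that the two components need not spread at the same rate, even if $m=n$. The rate of each one depends on its mass, and this mass is supplied by the other component. Thus the relevant length scales are themselves unknown.

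For the scalar equation $\partial_tu=\Delta u^m+u^p$ the answer is classical. Set
$$
m_c:=\frac{(N-2)_+}{N}.
$$
If $m>m_c$ and $p>1$, non-trivial global solutions exist exactly when $p>m+2/N$. This goes back to Fujita \cite{Fu66} for $m=1$ and to Galaktionov, Kurdyumov, Mikhailov and Samarskii \cite{GKMS80} for $m>1$; see \cite{Ga94, MM95, Qi98} for the critical case and for fast diffusion, and the surveys \cite{Le90, DL00}. For the system \eqref{sys} with $m=n=1$, Escobedo and Herrero \cite{EH91} proved that the condition is
\begin{equation}\label{EH}
N(pq-1)>2(\max\{p,q\}+1).
\end{equation}

Much less is known for \eqref{sys} with nonlinear diffusion. For $m,n>1$ the system was studied in \cite{GKS} (see also \cite[Chapter VII]{S4}), where the relation $pq=mn$ appears in connection with bounded domains and with localization. The Fujita problem was taken up by Qi and Levine \cite{QL93} for fast diffusion; see also \cite{DL00}. The threshold associated with their work is the curve
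\begin{equation}\label{QL}
N(pq-mn)=2\max\{p+n,q+m\},
\end{equation}
which agrees with both the scalar and the semilinear results. We have not been able to consult the text of \cite{QL93}, so we do not reproduce its hypotheses, and we use none of its results. We show below that \eqref{QL} is not the critical curve in general. More recently, Nie, Leng, Zhao and Zhou \cite{NLZZ25} found the critical exponent for a weighted version of \eqref{sys} with $m=n>1$, under a relation between the weights which reduces to $p=q$ when they are absent. Fujita curves are also known for porous medium equations coupled through the boundary \cite{QR01} and for linear diffusions acting on different sets of variables \cite{Ma26}. To the best of our knowledge, the critical curve of \eqref{sys} has remained unknown when $m\neq n$, and also when $m=n>1$ and $p\neq q$.

Our starting point is the method of Iagar, Latorre and S\'anchez \cite{ILS} for the equation $\partial_tu=\Delta u^m+|x|^{\sigma}u^p$ with $1<p<m$. They obtain blow-up by letting diffusion spread a solution until it covers a compactly supported self-similar subsolution, and they obtain upper bounds by joining an inner profile to an outer one. Neither step needs the reaction exponent to exceed the diffusion exponent, which suits \eqref{sys}. Here the subsolution has to be uniform with respect to the ratio of the two diffusion scales, and the upper barriers contain both scales. The main new ingredient is an analysis of the exchange of mass between the components.

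\medskip

\noindent\textbf{Main results.} We begin with the notion of solution, which involves no restriction as $|x|\to\infty$ or as $t\to0$.

\begin{definition}[Global solution]
A \emph{global solution} to \eqref{sys} is a pair $(u,v)$ of non-negative continuous functions in $\real^N\times(0,\infty)$, with $\nabla u^m,\nabla v^n\in L^2_{\rm loc}$, satisfying \eqref{sys} in the sense of distributions.
\end{definition}

The answer to the Fujita problem is expressed through the following condition.

\begin{definition}[Condition (G)]
Let $m,n>m_c$. The quadruple $(m,n,p,q)$ satisfies \emph{condition (G)} if $q>m-1$ and there is $b\in(0,N)$ such that, with $a:=(b+2)/(q-m+1)$,
\begin{equation}\label{G1}
a\leq N, \qquad a(m-1)\leq b(n-1), \qquad b(pq-mn)\geq2(q+m),
\end{equation}
and
\begin{equation}\label{G2}
\frac{bp-N}{2+b(n-1)}\geq\frac{am+2-N}{2+a(m-1)}, \qquad \mbox{with strict inequality if } a=N.
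\end{equation}
\end{definition}

The inequalities \eqref{G1} confine $b$ to an explicit interval. On this interval both denominators in \eqref{G2} are positive, and \eqref{G2} is an inequality of degree at most two in $b$.

\begin{theorem}[Sharp Fujita criterion]\label{th.main}
Let $m,n>m_c$ and $p,q>0$ with $pq>1$.

(a) If $(m,n,p,q)$ or $(n,m,q,p)$ satisfies (G), then \eqref{sys}-\eqref{ic} has a bounded global solution for some non-trivial, continuous and compactly supported $u_0$, $v_0$.

(b) Otherwise, the only global solution to \eqref{sys} is $u\equiv v\equiv0$.
\end{theorem}

In case (b), every solution with bounded, continuous and non-trivial data thus blows up in finite time. This happens in particular if $1<pq\leq mn$. Three examples show how the criterion departs from the semilinear one.
\begin{itemize}
\item Let $N=3$ and $(m,n,p,q)=(1,13,12,3/2)$. Then (G) holds with $b=1$, $a=2$. Global solutions exist, although $q<m+2/N$ and $p<n+2/N$.
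\item Let $N=3$, $m=2$, $n=18$, $q=11/6$. Then \eqref{G1} forces $b\leq1/2$ and $p\geq28$, and $b=1/2$ satisfies (G) for every $p\geq28$. Condition (G) for $(n,m,q,p)$ requires $p>41$. Hence non-trivial global solutions exist if and only if $p\geq28$, \emph{the critical value included}.
\item Let $N=1$, $m=n=2$, $p=7/2$, $q=6$, a point lying strictly above the curve \eqref{QL}. Inequality \eqref{G2} becomes $3b^2+56b\geq60$, which fails for $b<1$. For $(n,m,q,p)$, the second inequality in \eqref{G1} requires $b\geq4/3$. Hence there is no non-trivial global solution.
\end{itemize}

If a diffusion exponent is at most $m_c$, which requires $N\geq3$, the answer is simpler. By symmetry we may assume that this exponent is $m$.

\begin{theorem}[Very fast diffusion]\label{th.fast}
Let $0<m\leq m_c$, $n>0$ and $p,q\geq1$ with $pq>1$. Then \eqref{sys} has a non-trivial global solution if and only if $n\leq m_c$ or $N(pq-mn)>2(q+m)$.
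\end{theorem}

The two theorems leave out only the exponents for which $\min\{m,n\}\leq m_c$ and $\min\{p,q\}<1$ hold together. Our last result gives the criterion in closed form for two equal fast diffusions.

\begin{theorem}[Equal diffusion exponents]\label{th.equal}
Let $m_c<m=n\leq1$ and $p,q\geq1$ with $pq>1$. Set $P=p-m+1$ and $Q=q-m+1$. Then \eqref{sys} has a non-trivial global solution if and only if
\begin{equation}\label{shift}
N(PQ-1)>2(\max\{P,Q\}+1).
\end{equation}
\end{theorem}

For $m=1$ this is \eqref{EH}. For $N=1$, $m=n=1/2$, $p=6$, $q=2$ it gives global solutions at a point lying strictly below \eqref{QL}. That curve therefore misses the threshold in both directions.

\medskip

Parts (a) and (b) of Theorem \ref{th.main} are proved in Sections \ref{sec.exist} and \ref{sec.non}. Theorems \ref{th.fast} and \ref{th.equal} follow in Sections \ref{sec.fast} and \ref{sec.equal}. We write $B_r=B(0,r)$ and
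$$
\kappa_m:=N(m-1)+2, \qquad \kappa_n:=N(n-1)+2.
$$
The letters $c$, $C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$.

\section{Existence of global solutions}\label{sec.exist}

In this section we prove Theorem \ref{th.main}, part (a). We first recall four standard facts on bounded, non-negative weak solutions to
\begin{equation}\label{scalar}
\partial_tw=\Delta w^m+f, \qquad m>0,
\end{equation}
with $f$ bounded on finite time intervals; see \cite{Ot96, V07} for (S1) and (S2), \cite{DiB83, DGV} for (S3), and \cite{V06} for (S4).
\begin{itemize}
\item[(S1)] Let $w_1$ be a subsolution and $w_2$ a supersolution in $B_r\times(0,T)$, with sources $f_1$, $f_2$, and let $w_1=0$ on the lateral boundary. Then
$$
\int_{B_r}(w_1-w_2)_+(t)\leq\int_{B_r}(w_1-w_2)_+(0)+\int_0^t\int_{B_r}(f_1-f_2)_+.
$$
\item[(S2)] For bounded $w_0\geq0$ and $f\geq0$, the solutions to the homogeneous Dirichlet problems in $B_r$ increase, as $r\to\infty$, to the minimal solution $w=\mathcal S_m(w_0,f)$ to the Cauchy problem. It is monotone in $(w_0,f)$ and lies below every non-negative supersolution. Moreover, $\|w(t)\|_1\leq\|w_0\|_1+\int_0^t\|f(s)\|_1\,ds$, and $w$ is radially non-increasing if $w_0$ and $f$ are.
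\item[(S3)] Bounded solutions satisfy local energy and H\"older estimates, and they take continuous initial data continuously. If $f$ is locally H\"older continuous, they are classical where they are positive.
\item[(S4)] If $m>m_c$, then $\|\mathcal S_m(w_0,0)(t)\|_\infty\leq C\|w_0\|_1^{2/\kappa_m}t^{-N/\kappa_m}$.
\end{itemize}
Given continuous, compactly supported and radially non-increasing $u_0$, $v_0$, consider the iteration
\begin{equation}\label{iter}
u_1=v_1=0, \qquad u_{j+1}=\mathcal S_m(u_0,v_j^p), \qquad v_{j+1}=\mathcal S_n(v_0,u_j^q).
\end{equation}
Both sequences are non-decreasing in $j$. If they are uniformly bounded on finite time intervals, then by (S2) and (S3) they converge to a radially non-increasing global solution to \eqref{sys}-\eqref{ic}.

We next restate (G) in terms of rates in time. With a view to Section \ref{sec.fast}, we allow $m,n\geq m_c$ in the rest of this section. To a pair $\alpha,\beta>0$ we associate
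\begin{equation}\label{rates}
\begin{aligned}
\gamma&=\frac{1-(m-1)\alpha}{2}, &\qquad \mu&=N\gamma-\alpha=\frac{N-\kappa_m\alpha}{2},\\
\delta&=\frac{1-(n-1)\beta}{2}, & \nu&=N\delta-\beta=\frac{N-\kappa_n\beta}{2}.
\end{aligned}
\end{equation}
One should think of the bulk of $u$ as having height $t^{-\alpha}$, radius $t^\gamma$ and mass $t^\mu$, and similarly for $v$. By an \emph{exchange} we mean interchanging $(u,m,p,\alpha,\gamma,\mu)$ with $(v,n,q,\beta,\delta,\nu)$.

\begin{definition}
The pair $(\alpha,\beta)$ is \emph{admissible} if $\mu,\nu\geq0$, $\gamma\geq\delta$ and
\begin{align}
\delta(q\alpha-1)&\geq\gamma\beta,\label{A1}\\
q(p\beta-2\delta)&\geq m(\beta+1),\label{A2}\\
1+N\delta-p\beta&\leq\mu,\label{A3}
\end{align}
where \eqref{A1} and \eqref{A2} are strict if $\nu=0$, and \eqref{A3} is strict if $\mu=0$. An admissible pair is \emph{normalized} if \eqref{A1} is an equality; in that case $\nu>0$.
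\end{definition}

Notice that $\mu,\nu\geq0$ implies $\gamma,\delta>0$. Informally, \eqref{A1} controls the mass left to $v$ by the passage of the faster component $u$, and \eqref{A3} controls the mass given to $u$ by $v$. Condition \eqref{A2} controls the effect on $v$ of the peak of $u$ which $v$ itself sustains.

If $\gamma=\delta$, then \eqref{A1} and \eqref{A3} become $q\alpha\geq\beta+1$ and $p\beta\geq\alpha+1$, and
\begin{equation}\label{diag}
q(p\beta-2\delta)-m(\beta+1)=q(p\beta-\alpha-1)+m(q\alpha-\beta-1).
\end{equation}
In this case \eqref{A2} follows from the other two inequalities, and it is an equality only if both of them are. In particular, admissibility is then invariant under an exchange.

\begin{lemma}\label{lem.norm}
Let $m,n>m_c$. A normalized pair exists if and only if $(m,n,p,q)$ satisfies (G). If an admissible pair exists, then, possibly after an exchange, a normalized pair exists. The last assertion also holds for $m,n\geq m_c$, provided the given pair has $\nu>0$.
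\end{lemma}

\begin{proof}
Put $a=\alpha/\gamma$ and $b=\beta/\delta$, so that
$$
\frac1\gamma=2+a(m-1), \quad \frac1\delta=2+b(n-1), \quad \mu=\gamma(N-a), \quad \nu=\delta(N-b).
$$
Equality in \eqref{A1} means $a(q-m+1)=b+2$. The conditions $\mu\geq0$, $\gamma\geq\delta$ and \eqref{A2} become \eqref{G1}, and \eqref{A3} becomes \eqref{G2}. This proves the first assertion.

Let $(\alpha,\beta)$ be admissible with $\gamma>\delta$. If $\nu=0$, we decrease $\alpha$ slightly, which makes all three inequalities strict, and then decrease $\beta$ slightly. We may thus assume that $\nu>0$. Decreasing $\alpha$ preserves \eqref{A2} and \eqref{A3}, while \eqref{A1} fails for small $\alpha$. We therefore arrive at an admissible pair which is normalized or has $\gamma=\delta$. If $\gamma=\delta$, we multiply $(\alpha,\beta)$ by the least factor in $(0,1]$ for which $q\alpha\geq\beta+1$ and $p\beta\geq\alpha+1$ still hold. This preserves $\gamma=\delta$. It also preserves admissibility, since $\mu,\nu>0$ if the factor is less than one. One of the two inequalities is now an equality, and after an exchange it is \eqref{A1}.
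\end{proof}

To absorb constants we work with the system
\begin{equation}\label{syseta}
\partial_tu=\eta^{-1}\Delta u^m+\eta v^p, \qquad \partial_tv=\eta^{-1}\Delta v^n+\eta u^q, \qquad t>t_0,
\end{equation}
with $\eta>0$ small. A solution to \eqref{syseta}, evaluated at $(x/\eta,t_0+t/\eta)$, solves \eqref{sys}. The next lemma joins a barrier in an expanding ball to a stationary tail.

\begin{lemma}\label{lem.glue}
Let $K>0$, and let $R$, $h$ be positive continuous functions on $[t_0,\infty)$ such that $R$ increases to infinity and $hR^N\geq1/K$. Define $\phi$ by $\phi(R(t))=h(t)$ and set $\mathcal C=\{t\geq t_0,\ |x|\leq R(t)\}$. Let $W\in C^{2,1}(\mathcal C)$ satisfy
$$
W\geq h, \qquad g:=-\Delta W^m>0, \qquad \partial_tW\geq-Kg.
$$
Then there are $\eta_0>0$ and a non-trivial, continuous, compactly supported and radially non-increasing $w_0$ with the following property. Let $0<\eta\leq\eta_0$, and let $f\geq0$ be bounded, locally H\"older continuous for $t>t_0$ and radially non-increasing, with
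$$
f\leq Kg \ \mbox{ in } \mathcal C, \qquad \int_{t_0}^t\int_{B_{R(t)}}f\,dx\,ds\leq Kh(t)R(t)^N \ \mbox{ for } t\geq t_0.
$$
Then the minimal solution to $\partial_tw=\eta^{-1}\Delta w^m+\eta f$ with $w(t_0)=w_0$ satisfies $w\leq W$ in $\mathcal C$ and $w\leq\phi(|x|)$ outside $\mathcal C$.
\end{lemma}

\begin{proof}
Choose $w_0<h(t_0)$ with $\|w_0\|_1\leq|B_1|/(4K)$, and $\eta_0$ with $\eta_0K\leq|B_1|/4$ and $1/\eta_0>K(1+\eta_0)$. For a radially non-increasing test function $\chi$ we have $\nabla w^m\cdot\nabla\chi\geq0$. Letting $\chi$ tend to the characteristic function of $B_r$, we find for $|x|=r$ that
$$
|B_r|\,w(x,t)\leq\int_{B_r}w(t)\leq\|w_0\|_1+\eta\int_{t_0}^t\int_{B_r}f.
$$
Taking $r=R(s)$ with $s\geq t$ gives $w(x,t)\leq\phi(|x|)/2$ for $|x|\geq R(t)$. In particular, $w<W$ on the parabolic boundary of $\mathcal C$. At a first contact point inside $\mathcal C$, the solution $w$ would be positive, hence classical, and
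$$
\eta Kg\geq\eta f=\partial_tw-\eta^{-1}\Delta w^m\geq\partial_tW+\eta^{-1}g\geq(\eta^{-1}-K)g.
$$
This contradicts the choice of $\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}, part (a)]
By Lemma \ref{lem.norm} we may assume that there is a normalized pair $(\alpha,\beta)$. From here on we only use this fact and $m,n\geq m_c$. Let $a=\alpha/\gamma\leq N$ and $b=\beta/\delta<N$, so that $q\alpha=1+b\gamma$.

\medskip

\noindent\textbf{Step 1. Exponents.} Set $\sigma=b/q$. Then $\sigma<a\leq N$, and thus also $\sigma<2+m\sigma$. Dividing \eqref{A2} by $\delta$ shows that $bp>2+m\sigma$. Since $(\beta+1)/q=\alpha-\sigma(\gamma-\delta)$ and $m\alpha=\alpha+1-2\gamma$, conditions \eqref{A2} and \eqref{A3} state that
\begin{equation}\label{dineq}
\alpha+1-p\beta\leq d(\gamma-\delta)
\end{equation}
holds for $d=2+m\sigma$ and for $d=N$, respectively. We now fix $d$, a number $\varepsilon$ and a function $L$ as follows.
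\begin{itemize}
\item If $\mu>0$, let $d=\min\{N,2+m\sigma\}$, $\varepsilon=0$ and $L(t)=\ln t$.
\item If $\mu=0$, then \eqref{A3} is strict, so \eqref{dineq} holds with some $N'\in(\sigma,N)$ in place of $d$. Let $d=\min\{N',2+m\sigma\}$, $L\equiv1$ and
$$
0<\varepsilon<\min\{bp-d,\ N-d,\ d-\sigma,\ m\sigma\}.
$$
\end{itemize}
In both cases \eqref{dineq} holds and $\sigma+\varepsilon<d<bp-\varepsilon$. Define
$$
h=(tL)^{-\alpha}, \qquad R=(tL)^\gamma L^{-1/2}, \qquad k=(tL)^{-\beta}, \qquad \rho=(tL)^\delta L^{-1/2}.
$$
Fix $t_0\geq3$ so large that $R$ and $\rho$ are increasing and larger than $3$ for $t\geq t_0$. With $z_0:=\rho/R\leq1$, the identity $q\alpha=1+b\gamma$ and \eqref{dineq} give
\begin{equation}\label{scales}
R^2=th^{m-1}, \quad \rho^2=tk^{n-1}, \quad th^q=L^{-1}kz_0^{b}, \quad tk^p\leq L^{-1}hz_0^{-d}.
\end{equation}
The tails defined by $\phi(R(t))=h(t)$ and $\psi(\rho(t))=k(t)$ satisfy
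$$
\phi(r)\asymp r^{-a}L(r)^{-a/2}, \qquad \psi(r)\asymp r^{-b}L(r)^{-b/2}.
$$

\medskip

\noindent\textbf{Step 2. The barrier for $v$.} Set
\begin{equation}\label{V}
V=k\left(2-\frac{|x|^2}{\rho^2}\right)^{1/n} \ \mbox{ if } |x|\leq\rho, \qquad V=\psi(|x|) \ \mbox{ if } |x|>\rho.
\end{equation}
For $|x|\leq\rho$ we have $V\geq k$, $-\Delta V^n=2Nk/t$ and $\partial_tV\geq-Ck/t$. For $|x|\leq R$ introduce
$$
z=\frac{(\rho^2+|x|^2)^{1/2}}{R}\in[z_0,\sqrt2], \qquad g=\frac ht\left[z^{-\sigma}+\frac1L\left(\frac{z_0}{z}\right)^{\varepsilon}z^{-d}\right].
$$
Since $\ln\rho\asymp\ln R$, we have $V\asymp k(z_0/z)^b$ in this region. From \eqref{scales} and $bp>d+\varepsilon$ we deduce
\begin{equation}\label{Vp}
V^p\leq Cg \qquad \mbox{for } |x|\leq R.
\end{equation}

\medskip

\noindent\textbf{Step 3. The barrier for $u$.} Set $U=\phi(|x|)$ for $|x|>R$. For $|x|\leq R$, let $U^m$ be the solution to $-\Delta U^m=g$ which equals $h^m$ on $\partial B_R$, that is,
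\begin{equation}\label{U}
U^m(x,t)=h^m+\int_{|x|}^{R}r^{1-N}\int_0^rg(\xi,t)\,\xi^{N-1}\,d\xi\,dr.
\end{equation}
If $0\leq s<N$, the mean of $z^{-s}$ over $B_r$ is at most $Cz(r)^{-s}$. If $s=N$, there is an extra factor $1+\ln(z/z_0)\leq C\ln t$. The latter case occurs in $g$ only when $\mu>0$, and then the factor is absorbed by $1/L$. Hence, with $z=z(r)$,
\begin{equation}\label{mean}
r^{-N}\int_{B_r}g\leq\frac{Ch}{t}\left[z^{-\sigma}+z_0^\varepsilon z^{-d-\varepsilon}\right]\leq\frac{Ch}{t}\,z^{-2-m\sigma}\left[z^{\varepsilon}+\left(\frac{z_0}{z}\right)^\varepsilon\right].
\end{equation}
We insert this into \eqref{U} and use $r\,dr=R^2z\,dz$, $R^2h/t=h^m$ and $\varepsilon<m\sigma$ to obtain
\begin{equation}\label{Ubound}
U^m\leq Ch^mz^{-m\sigma}\left[z^{\varepsilon}+\left(\frac{z_0}{z}\right)^\varepsilon\right].
\end{equation}
In particular, $U\leq Chz^{-\sigma}\leq Ctg$. As $t|\partial_tg|\leq Cg$, $t|h'|\leq Ch$ and $R'\geq0$, formula \eqref{U} gives
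$$
\partial_tU\geq-CU/t\geq-Cg \qquad \mbox{for } |x|\leq R.
$$
Moreover, \eqref{Ubound} and \eqref{scales} yield
\begin{equation}\label{Uq}
tU^q\leq C\,\Omega\,V \ \mbox{ for } |x|\leq R, \qquad \Omega:=\frac1L\left[z^{\varepsilon}+\left(\frac{z_0}{z}\right)^\varepsilon\right]^{q/m}\leq C.
\end{equation}
Thus $U^q\leq Ck/t$ for $|x|\leq\rho$, and both $U$ and $V$ are bounded.

\medskip

\noindent\textbf{Step 4. The mass estimates.} We claim that
\begin{equation}\label{masses}
\int_{t_0}^t\int_{B_{\rho(t)}}U^q\,dx\,ds\leq Ck(t)\rho(t)^N, \qquad \int_{t_0}^t\int_{B_{R(t)}}V^p\,dx\,ds\leq Ch(t)R(t)^N.
\end{equation}
Observe that $k\rho^N=(tL)^\nu L^{-N/2}$ and $hR^N=(tL)^\mu L^{-N/2}$. For $r\geq R(t_0)$ define $s_r$ by $R(s_r)=r$.

In the first integral, the region $|x|\leq\rho(s)$ contributes at most $C\int_{t_0}^tk\rho^N\,ds/s\leq Ck(t)\rho(t)^N$, because $\nu>0$. Fix now $r=|x|>\rho(t_0)$ and let $I_r=\{s\geq t_0:\rho(s)<r\leq R(s)\}$. We have
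$$
\int_{I_r}\Omega(x,s)\,\frac{ds}{s}\leq C.
$$
Indeed, if $\mu>0$, then $\Omega\leq C/\ln s$ and $\ln s\asymp\ln r$ on $I_r$. If $\mu=0$, then $\varepsilon>0$, while $z\asymp rs^{-\gamma}\leq1$ and $z_0/z\asymp s^\delta/r\leq1$ on $I_r$. By \eqref{Uq}, it follows that $\int_{I_r}U^q\,ds\leq C\psi(r)$. The times with $R(s)<r$, if any, contribute at most
$$
s_r\phi(r)^q=s_rU(x,s_r)^q\leq C\psi(r),
$$
again by \eqref{Uq}. Since $b<N$, the integral of $\psi$ over $\rho(t_0)<|x|<\rho(t)$ is at most $Ck(t)\rho(t)^N$. This proves the first estimate.

For the second one, assume first that $\mu=0$. Then $p\beta-N\delta>1$, so $bp>N$ and $\int_{\real^N}V^p\leq Cs^{N\delta-p\beta}$ is integrable in time, while $hR^N=1$. Assume next that $\mu>0$. By \eqref{Vp} and \eqref{mean}, the region $|x|\leq R(s)$ contributes at most $C\int_{t_0}^thR^N\,ds/s\leq Ch(t)R(t)^N$. For fixed $r=|x|>R(t_0)$, the times with $R(s)<r$ contribute at most
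$$
s_r\psi(r)^p\leq Cs_rg(x,s_r)\leq C\phi(r).
$$
As $a<N$, an integration in $x$ completes the proof of \eqref{masses}.

\medskip

\noindent\textbf{Step 5. Conclusion.} For $K$ large, Steps 2--4 verify the hypotheses of Lemma \ref{lem.glue} for $(m,R,h,U)$ with sources $f\leq V^p$, and for $(n,\rho,k,V)$ with sources $f\leq U^q$. Take $\eta$, $u_0$ and $v_0$ as provided by that lemma. By induction, the iterates \eqref{iter} for the system \eqref{syseta} satisfy $u_j\leq U$ and $v_j\leq V$. Their limit, rescaled, is the required solution.
\end{proof}

\section{Non-existence of global solutions}\label{sec.non}

We now prove Theorem \ref{th.main}, part (b). Throughout the section we assume that a non-trivial global solution exists, and we extract an admissible pair from it. We start with an elementary lower bound.

\begin{lemma}\label{lem.resp}
Let $w\geq0$ be a supersolution to \eqref{scalar} in $B_r\times(t_1,t_1+2T)$, with $f\geq f_0$ for a constant $f_0>0$. Then
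$$
w\geq c(N,m)\min\{Tf_0,(r^2f_0)^{1/m}\} \qquad \mbox{in } B_{r/2}\times[t_1+T,t_1+2T].
$$
\end{lemma}

\begin{proof}
Let $H=\min\{Tf_0,(r^2f_0/(4N))^{1/m}\}$ and $\underline w=H\frac{t-t_1}{2T}(1-|x|^2/r^2)^{1/m}$. Then $\partial_t\underline w-\Delta\underline w^m\leq H/(2T)+2NH^m/r^2\leq f_0$, and (S1) applies.
\end{proof}

By this lemma, both components of the given solution are positive at some common point, which we translate to $(0,0)$. Choose non-trivial, continuous, compactly supported and radially non-increasing $u_0$, $v_0$ lying below them at $t=0$. The iterates \eqref{iter} stay below the given solution and are largest at $x=0$, so they are uniformly bounded on finite time intervals. From now on, $(u,v)$ denotes their limit, which is a radially non-increasing global solution.

The mass supplied to $u$ in $B_r$ up to time $t$ is
$$
D_u(r,t):=\int_{B_r}u_0\,dx+\int_0^t\int_{B_r}v^p\,dx\,ds.
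$$
Let $m>m_c$. To a time $t>0$ and a mass $M>0$ we attach a radius and a height,
$$
R=(tM^{m-1})^{1/\kappa_m}, \qquad h=MR^{-N}=M^{2/\kappa_m}t^{-N/\kappa_m},
$$
so that $R^2=th^{m-1}$. We say that $(t,M)$ is \emph{reached by $u$} if $D_u(R,t)\geq M$. If $n>m_c$, the same notions are defined for $v$, with radius $\rho$ and height $k$. The following properties hold.
\begin{itemize}
\item[(R1)] If $(t,M)$ is reached, then so is $(t',M')$ for $t'\geq t$ and $M'\leq M$.
\item[(R2)] If $D_u(r,t)\geq M$, then $(\max\{t,r^{\kappa_m}M^{1-m}\},M)$ is reached.
\item[(R3)] Some mass is reached at all large times. If $\int_0^\infty\int_{\real^N}v^p=\infty$, then every mass is reached at all large times.
\end{itemize}
Only the dependence on $M$ in (R1) needs a comment. If $m\leq1$, decreasing $M$ does not decrease $R$. If $m>1$, it decreases both $R$ and $h$, and we use the fact that $r^{-N}D_u(r,t)$ is non-increasing in $r$.

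The next lemma is a version with a source of the Harnack estimate of Aronson and Caffarelli \cite{AC83}. Its proof uses the truncation argument of Boccardo and Gallou\"et \cite{BG89}.

\begin{lemma}\label{lem.spread}
Let $m>m_c$. There is $c=c(N,m)\in(0,1)$ such that, if $(t,M)$ is reached by $u$, then $u\geq ch$ in $B_{cR}\times[2t,4t]$.
\end{lemma}

\begin{proof}
Regard $u$ as a solution to \eqref{scalar} and pass to $h^{-1}u(Rx,ts)$, which reduces the statement to $t=M=R=h=1$. Restrict the initial datum to $B_1$ and the source to $B_1\times(0,1)$, and multiply both by a constant in $(0,1]$ so that their total mass is one. The corresponding minimal solution $w$ is radially non-increasing, with $w\leq u$ and $\|w(s)\|_1\leq1$.

Let $\theta>0$. Testing the approximating Dirichlet problems with $\min\{w^m,\theta^m\}$ gives
$$
\int_0^4\int|\nabla\min\{w^m,\theta^m\}|^2\leq\theta^m.
$$
At each time, the function $(\min\{w^m,\theta^m\}-(\theta/2)^m)_+$ vanishes outside a set of measure $2/\theta$. By the Faber--Krahn inequality, the measure of $\{w>\theta\}$ in $\real^N\times(0,4)$ is at most $C\theta^{-m-2/N}$. Consequently,
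$$
\int_0^4\int_{B_{2r}}w^m\leq C(\theta^mr^N+\theta^{-2/N}).
$$
For $r\geq1$ take a cut-off function $\chi$ with $\chi=1$ in $B_r$, support in $B_{2r}$ and $|\Delta\chi|\leq Cr^{-2}$. With $\theta=Ar^{-N}$ we get, for $s\in[1,4]$,
$$
\int_{B_{2r}}w(s)\geq1+\int_0^s\int w^m\Delta\chi\geq1-C(A^mr^{-\kappa_m}+A^{-2/N})\geq\frac12,
$$
if we fix first $A$ and then $r$ large. By (S4), $w\leq C_1$ for $s\in[2,4]$. Choose $r_1<1$ with $C_1|B_{r_1}|\leq1/4$. For these times the mass of $w(s)$ in $B_{2r}\setminus B_{r_1}$ is at least $1/4$. Radial monotonicity gives $w\geq1/(4|B_{2r}|)$ in $B_{r_1}\times[2,4]$.
\end{proof}

We now combine this spreading with a self-similar subsolution, as in \cite[Section 5]{ILS}. The profile is of the explicit type used in \cite[Chapter IV]{S4}. Set $\omega:=q(p+n-1)-m$ and, if $\omega>0$,
$$
\beta_1:=\frac{q+1}{pq-1}, \qquad \beta_2:=\frac{q+m}{\omega}, \qquad \beta_*:=\min\{\beta_1,\beta_2\}.
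$$

\begin{lemma}\label{lem.ceil}
Let $m>0$, $n>m_c$ and $\omega>0$. Then:

(i) the height of every pair $(t,M)$ reached by $v$ with $t\geq1$ satisfies $k\leq Ct^{-\beta_*}$;

(ii) $\beta_*<N/\kappa_n$.
\end{lemma}

\begin{proof}
Let $(t,M)$ be reached by $v$ and set $H=\min\{tk^p,(\rho^2k^p)^{1/m}\}$. By Lemmas \ref{lem.spread} and \ref{lem.resp}, there is $c_0\in(0,1)$, independent of $(t,M)$, such that
\begin{equation}\label{both}
u\geq c_0H, \qquad v\geq c_0k \qquad \mbox{in } B_{c_0\rho}\times[3t,4t].
\end{equation}
Let $\tilde u(x,s)=u(\rho x,3t+ts)/H$ and $\tilde v(x,s)=v(\rho x,3t+ts)/k$. Write $\Pi_p(y)=y^p\min\{y,1\}$, a non-decreasing and locally Lipschitz function. Then
\begin{equation}\label{resc}
\varepsilon_1\partial_s\tilde u-\varepsilon_2\Delta\tilde u^m\geq\Pi_p(\tilde v), \qquad \partial_s\tilde v-\Delta\tilde v^n\geq K\,\Pi_q(\tilde u),
\end{equation}
where $\varepsilon_1=H/(tk^p)\leq1$, $\varepsilon_2=H^m/(\rho^2k^p)\leq1$ and
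\begin{equation}\label{K}
K=\frac{tH^q}{k}=\min\left\{(kt^{\beta_1})^{pq-1},(kt^{\beta_2})^{\omega/m}\right\}.
\end{equation}
To prove (i) it suffices to bound $K$ independently of $(t,M)$.

Put $\bar\beta=\max\{\beta_1,\beta_2\}$, $\bar\alpha=(\bar\beta+1)/q$ and $2\bar\delta=1-(n-1)\bar\beta$. The choice of $\bar\beta$ gives
\begin{equation}\label{bars}
\bar\alpha+1\leq p\bar\beta, \qquad m\bar\alpha+2\bar\delta\leq p\bar\beta.
\end{equation}
Fix $j>1/n$ with $j(n-1)<1$, and $J$ with $\min\{J-1,Jm-2\}\geq j(p+1)$. For $0\leq s<1$ define
$$
\xi=\frac{x}{c_0(1-s)^{\bar\delta}}, \quad \varphi=(1-|\xi|^2)_+, \quad \underline u=c_1(1-s)^{-\bar\alpha}\varphi^J, \quad \underline v=c_0(1-s)^{-\bar\beta}\varphi^j.
$$
By \eqref{bars}, we can fix $c_1\in(0,c_0)$ so small that
$$
|\partial_s\underline u|+|\Delta\underline u^m|\leq C(c_1+c_1^m)(1-s)^{-p\bar\beta}\varphi^{j(p+1)}\leq\Pi_p(\underline v).
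$$
Where $\varphi>0$ we have
\begin{equation*}
\begin{split}
(1-s)^{\bar\beta+1}(\partial_s\underline v-\Delta\underline v^n)&=c_0\left[\bar\beta\varphi^j-2\bar\delta j|\xi|^2\varphi^{j-1}\right]\\
&\quad+2jnc_0^{n-2}\left[N\varphi^{jn-1}-2(jn-1)|\xi|^2\varphi^{jn-2}\right].
\end{split}
\end{equation*}
There is no singular contribution on $|\xi|=1$, since $\underline v$ is continuous and $\underline v^n$ is $C^1$. As $jn-2<j-1$, the right hand side is negative for $0<\varphi<\varphi_0$, with some $\varphi_0>0$. For $\varphi\geq\varphi_0$ it is bounded, while $\Pi_q(\underline u)\geq c(1-s)^{-\bar\beta-1}$. Hence $(\underline u,\underline v)$ satisfies the inequalities opposite to \eqref{resc} whenever $K\geq K_0$, where $K_0$ depends only on $N,m,n,p,q$.

At $s=0$ this pair lies below $(\tilde u,\tilde v)$, by \eqref{both}. If $K\geq K_0$, then (S1) and Gronwall's lemma, applied in a large ball on each interval $[0,s_1]\subset[0,1)$, give $\tilde v(0,s)\geq c_0(1-s)^{-\bar\beta}$. This is impossible for a global solution. Thus $K<K_0$, and (i) follows from \eqref{K}.

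Suppose now that $\beta_*\geq N/\kappa_n$. Since $k=M^{2/\kappa_n}t^{-N/\kappa_n}$, part (i) shows that the masses reached by $v$ are bounded. On the other hand, fix a mass $M$ which is reached at all large times. For these times $K\geq c$ by \eqref{K}, and \eqref{both} gives
$$
\int_{3t}^{4t}\int_{\real^N}u^q\geq ctH^q\rho^N=cKM\geq c.
$$
By (R3), every mass is reached by $v$. This contradiction proves (ii).
\end{proof}

For the rest of the section let $m,n>m_c$. We follow the exchange of mass in the variables $\tau=\ln t$ and $y=\ln M$. Let $\Sigma_u,\Sigma_v\subset\real^2$ be the sets of points $(\tau,y)$ reached by $u$ and by $v$. If $(t,M)$ is reached by $u$, Lemma \ref{lem.spread} gives
\begin{equation}\label{deposit}
D_v(R,4t)\geq\int_{2t}^{4t}\int_{B_R}u^q\geq cth^qR^N.
\end{equation}
Accordingly, define $F=(X,Y):\real^2\to\real^2$ by
$$
\ell=\frac{\tau+(m-1)y}{\kappa_m}, \qquad Y=\tau+qy-N(q-1)\ell, \qquad X=\max\{\tau,\kappa_n\ell+(1-n)Y\},
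$$
so that $\ell=\ln R$ and $Y=\ln(th^qR^N)$. Let $G$ be the map obtained from $F$ by an exchange. Both maps are Lipschitz and positively homogeneous. From \eqref{deposit}, (R2) and (R1) we obtain a constant $C$ such that
\begin{equation}\label{transfer}
F(\Sigma_u)+(C,-C)\subset\Sigma_v, \qquad G(\Sigma_v)+(C,-C)\subset\Sigma_u.
\end{equation}
Let $\Phi(s)=Y(1,s)/X(1,s)$ be the slope of $F(1,s)$, and let $\Psi(s)$ be the slope of $G(1,s)$. These functions are continuous, since $X(1,s)\geq1$.

Given any $\mu,\nu\in[0,N/2)$, define $\alpha,\beta,\gamma,\delta>0$ by \eqref{rates}. At the point $(1,\mu)$ we have $\ell=\gamma$ and $Y=1+N\gamma-q\alpha$. Since $1+(n-1)\nu=\kappa_n\delta$,
$$
Y-\nu X=\min\{Y-\nu,\ \kappa_n(\delta Y-\gamma\nu)\}.
$$
Thus $\Phi(\mu)-\nu$ has the sign of $1+N\gamma-q\alpha-\nu\max\{1,\gamma/\delta\}$, and similarly for $\Psi$. If $\gamma\geq\delta$, it follows that
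\begin{equation}\label{equiv}
\Phi(\mu)\leq\nu\iff\mbox{\eqref{A1}}, \qquad \Psi(\nu)\leq\mu\iff\mbox{\eqref{A3}},
\end{equation}
and equalities correspond to equalities.

We now fix $\mu$ and $\nu$ to be the lower growth rates of the masses of our solution:
$$
\mu:=\sup\{s\in\real:(\tau,s\tau)\in\Sigma_u \mbox{ for all large } \tau\},
$$
and likewise $\nu$ with $\Sigma_v$. They belong to $[0,\infty]$, by (R1) and (R3).

\begin{lemma}\label{lem.rates}
We have $\mu,\nu<N/2$ and
\begin{equation}\label{fixed}
\Phi(\mu)\leq\nu, \qquad \Psi(\nu)\leq\mu.
\end{equation}
If $\gamma\geq\delta$, then \eqref{A2} holds. If, in addition, \eqref{A2} is an equality, then $\nu>0$ and $kt^\beta\leq C$ for all pairs reached by $v$ with $t\geq1$.
\end{lemma}

\begin{proof}
Let $s<\mu$. By \eqref{transfer}, $\tau F(1,s)+(C,-C)\in\Sigma_v$ for all large $\tau$, whence $\Phi(s)\leq\nu$. By continuity this holds for every finite $s\leq\mu$, and the same argument applies to $\Psi$.

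At least one of the inequalities $q(p+n-1)>m$ and $p(q+m-1)>n$ holds, since otherwise $m\geq q(pq-1)+pqm>m$. Suppose that it is the first. As $M=t^{N/2}k^{\kappa_n/2}$, Lemma \ref{lem.ceil}(i) gives
\begin{equation}\label{nubound}
\nu\leq\frac{N-\kappa_n\beta_*}{2}<\frac N2.
\end{equation}
Since $\Phi(N/2)=(1+N/2)/\max\{1,2-n\}>N/2$, we also have $\mu<N/2$. The other case is symmetric, and \eqref{fixed} follows.

Let now $\gamma\geq\delta$, that is, $(m-1)\alpha\leq(n-1)\beta$. By \eqref{equiv}, both \eqref{A1} and \eqref{A3} hold; in particular $q\alpha\geq\beta+1$. We first check that
$$
\omega=(pq-1)+q(n-1)-(m-1)>0.
$$
This is clear if $m\leq1\leq n$. If $m>1$, then $q(n-1)\geq(m-1)q\alpha/\beta>m-1$. If $n<1$, then $m<1$ and $\alpha\geq\beta(1-n)/(1-m)$, so that \eqref{A3} gives
$$
p\beta\geq1+\frac{N(1-n)\beta+\kappa_m\alpha}{2}>\frac{1-n}{1-m}\,\beta.
$$
Hence $p+n-1>pm$ and $\omega>m(pq-1)>0$. In all cases \eqref{nubound} is therefore available, and it says that $\beta\geq\beta_*$.

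The difference of the two sides of \eqref{A2} equals $\omega(\beta-\beta_2)$, so we are done if $\beta>\beta_2$. Assume that $\beta\leq\beta_2$ and put $E=p\beta-1-\alpha$. Then
$$
m\alpha+E+2(\gamma-\delta)=p\beta-2\delta\leq\frac{m(\beta+1)}{q}\leq m\alpha,
$$
so $E\leq0$. Also $E\geq-N(\gamma-\delta)$, by \eqref{A3}. Using the first bound if $m\geq1$ and the second if $m_c<m<1$, we get $(m-1)E\leq2(\gamma-\delta)$. Therefore
$$
m(p\beta-1)=m\alpha+mE\leq p\beta-2\delta\leq\frac{m(\beta+1)}{q},
$$
which means that $\beta\leq\beta_1$. Since $\beta\geq\beta_*$, we conclude that $\beta=\beta_*$. If we had $\beta<\beta_2$, the last inequality above would be strict, giving $\beta<\beta_1$ and thus $\beta<\beta_*$. Hence $\beta=\beta_2=\beta_*$. The remaining assertions are now parts (ii) and (i) of Lemma \ref{lem.ceil}.
\end{proof}

It remains to obtain the strict inequalities required when $\mu$ or $\nu$ vanishes.

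\begin{proof}[Proof of Theorem \ref{th.main}, part (b)]
By Lemma \ref{lem.norm} it suffices to find an admissible pair, possibly after an exchange. We may assume that $\gamma\geq\delta$. By Lemma \ref{lem.rates} and \eqref{equiv}, the pair determined by $(\mu,\nu)$ is admissible, unless one of the inequalities \eqref{fixed} reads $0=0$. We assume from now on that this happens.

\medskip

\noindent\textbf{Step 1. The other inequality is strict.} If $\Psi(\nu)=\mu=0$ and $\Phi(\mu)<\nu$, we increase $\mu$ slightly; this does not affect \eqref{A2}. If $\Phi(\mu)=\nu=0$ and $\Psi(\nu)<\mu$, we increase $\nu$ slightly; here \eqref{A2} is strict by Lemma \ref{lem.rates} and remains so. In both cases the two inequalities \eqref{fixed} become strict. If $\gamma>\delta$, this order persists and the new pair is admissible. If $\gamma=\delta$, then \eqref{diag} shows that both \eqref{A2} and its exchanged version are strict, and they remain so. The new pair is then admissible, after an exchange if necessary.

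\medskip

\noindent\textbf{Step 2. Two equalities: the critical mass is unbounded.} We are left with
$$
\Phi(\mu)=\nu, \qquad \Psi(\nu)=\mu, \qquad \mu\nu=0.
$$
If $\gamma=\delta$, then \eqref{A2} and its exchanged version are equalities by \eqref{diag}, and Lemma \ref{lem.rates} gives $\mu,\nu>0$. Hence $\lambda:=\gamma/\delta>1$. Direct substitution gives
$$
F(1,\mu)=\lambda(1,\nu), \qquad G(1,\nu)=(1,\mu).
$$
The second entry of the maximum defining the first coordinate equals $\lambda>1$ for $F$, and $1-\kappa_m(\gamma-\delta)<1$ for $G$. So $F$ and $G$ are linear in open cones around $(1,\mu)$ and $(1,\nu)$, respectively.

For large $\tau$ we have $(\tau,\mu\tau-C)\in\Sigma_u$ and $(\tau,\nu\tau-C)\in\Sigma_v$. For a component with rate zero this is (R3), and \eqref{transfer} carries it to the other component. If $\nu=0$, then $Y(1,\mu)=0$, and \eqref{deposit} gives $\int_{2t}^{4t}\int u^q\geq c$ for large $t$. The same argument applies to $v^p$ if $\mu=0$. By (R3), \emph{a component with rate zero reaches every mass}.

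\medskip

\noindent\textbf{Step 3. Inequality \eqref{A2} is strict.} If $\nu=0$, this is part of Lemma \ref{lem.rates}. Let $\mu=0$ and $b=\beta/\delta$. Equality in \eqref{A1} gives $N(q-m+1)=b+2$. Fix any $M>0$ and let $t$ be large, so that $(t,M)$ is reached by $u$. By \eqref{deposit}, $D_v(R,4t)\geq kR^N$ with
$$
k:=cth^q=cR^2h^{q-m+1}=cM^{q-m+1}R^{-b},
$$
where $c$ does not depend on $M$. The time $t':=R^2k^{1-n}$ is a constant multiple of $t^\lambda$, so it exceeds $4t$ for large $t$. Thus $(t',kR^N)$ is reached by $v$, with radius $R$ and height $k$, and
$$
k\,(t')^\beta=(kR^b)^{2\delta}=(cM^{q-m+1})^{2\delta}.
$$
This is unbounded as $M\to\infty$. By Lemma \ref{lem.rates}, \eqref{A2} cannot be an equality.

\medskip

\noindent\textbf{Step 4. The return map.} If $\mu=0$, let $T=G\circ F$ and $\Sigma=\Sigma_u$. If $\nu=0<\mu$, let $T=F\circ G$ and $\Sigma=\Sigma_v$. By \eqref{transfer}, (R1) and the Lipschitz continuity of $F$ and $G$,
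\begin{equation}\label{return}
T(\Sigma)+(C_0,-C_0)\subset\Sigma
\end{equation}
for some $C_0$. In an open cone around $(1,0)$, the map $T$ coincides with a linear map
$$
T_0(\tau,y)=(\lambda\tau+\vartheta y,\Lambda y), \qquad \vartheta,\Lambda\in\real.
$$

Assume first that the slope of $T(1,s)$ is at most $s$ for some arbitrarily small $s>0$. Replace $(\mu,\nu)$ by $(s,\Phi(s))$ if $\mu=0$, and by $(\Psi(s),s)$ otherwise. The new rates satisfy \eqref{fixed}, and $\gamma>\delta$ and \eqref{A2} persist. Both new rates are positive. This follows from continuity unless $\mu=\nu=0$. In that case $Y(1,0)=0$ gives $q\alpha=1+\alpha$, so $q>1$ and $Y(1,s)=(1+2(q-1)/\kappa_m)s>0$. We have thus found an admissible pair.

Assume next that the slope of $T(1,s)$ exceeds $s$ for all small $s>0$, that is,
$$
\Lambda>\lambda_s:=\lambda+\vartheta s.
$$
Then $\Lambda\geq\lambda>1$, so the affine map $T_0+(C_0,-C_0)$ has a fixed point $Z_*$. Consider the points
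$$
Z_i:=Z_*+\lambda_s^i\left(\frac1s,1\right), \qquad i\geq0.
$$
Fix $s$ so small that $\lambda_s>1$, all the $Z_i$ lie in the cone where $T=T_0$, and $Z_0\in\Sigma$. The last requirement can be met by Step 2. If $Z_i\in\Sigma$, then \eqref{return} gives
$$
Z_*+\lambda_s^i\left(\frac{\lambda_s}{s},\Lambda\right)\in\Sigma,
$$
and hence $Z_{i+1}\in\Sigma$ by (R1). So all the $Z_i$ belong to $\Sigma$. Applying (R1) between consecutive points, we see that the lower growth rate associated with $\Sigma$ is at least $s/\lambda_s>0$. But this rate is zero. The second alternative is therefore impossible, and the proof is complete.
\end{proof}

\section{Very fast diffusion}\label{sec.fast}

In this section $N\geq3$, $m\leq m_c$ and $p,q\geq1$. The non-existence part rests on Lemma \ref{lem.ceil}, which was proved for every $m>0$.

\begin{proof}[Proof of Theorem \ref{th.fast}]
\textbf{Non-existence.} Let $n>m_c$ and $N(pq-mn)\leq2(q+m)$. Here $\omega=q(p-1)+qn-m>0$. With $\beta=N/\kappa_n$ and $\delta=1/\kappa_n$, the assumption reads $q(p\beta-2\delta)\leq m(\beta+1)$, that is, $\beta\leq\beta_2$. Since $(1-m)Np\geq2$, we have $m(p\beta-1)\leq p\beta-2\delta$, and so $\beta\leq\beta_1$ as well. Thus $\beta_*\geq N/\kappa_n$. By Lemma \ref{lem.ceil}(ii), there is no non-trivial global solution.

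\medskip

\noindent\textbf{Existence for $n>m_c$.} Let $N(pq-mn)>2(q+m)$. Take $b\in(2,N)$ close to $N$, and set $\delta=1/(2+b(n-1))$ and $\beta=b\delta$. Then $\nu>0$ and \eqref{A2} holds.

If $m=m_c$, then $\mu=N/2$ and $\gamma=1/2+\alpha/N$ for every $\alpha>0$. For $b$ close to $N$ we have $1+N\delta-p\beta<N/2$, which gives \eqref{A3}. As $\alpha\to\infty$, we have $\gamma\to\infty$ and $(q\alpha-1)/\gamma\to qN>b$. Hence $(\alpha,\beta)$ is admissible for large $\alpha$. Lemma \ref{lem.norm} and the construction of Section \ref{sec.exist} give a global solution.

If $m<m_c$, take $b$ so close to $N$ that $(b-2)(1-m)\geq2m$ and $(b-2)q>mN$. For $t\geq1$ let $\rho=t^\delta$, $k=t^{-\beta}$ and $\psi(r)=r^{-b}$. Define $V$ by \eqref{V}, and $U$ by
$$
U^m=\rho^{-b(p-1)}\zeta^{2-b}, \qquad \zeta=(\rho^2+|x|^2)^{1/2}\geq1.
$$
Since $V\leq C\zeta^{-b}$, we have in the whole space
$$
-\Delta U^m\geq(b-2)(N-b)\,U^m\zeta^{-2}\geq cV^p.
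$$
Moreover, $U^{1-m}\zeta^2\leq1$, so $|\partial_tU|\leq CU/t\leq CU^m\zeta^{-2}$. For small $\eta$, the function $U$ is thus a supersolution to the first equation of \eqref{syseta} whenever $v\leq V$. By \eqref{A2},
$$
U^q\leq\frac kt\left(\frac{\rho}{\zeta}\right)^{(b-2)q/m}, \qquad \mbox{hence} \qquad \int_1^t\int_{\real^N}U^q\leq Ct^\nu=Ck\rho^N.
$$
So Lemma \ref{lem.glue} applies to $(n,\rho,k,V)$ with sources $f\leq U^q$. For small data and small $\eta$, the iterates \eqref{iter} for \eqref{syseta} stay below $(U,V)$ and converge to a global solution.

\medskip

\noindent\textbf{Existence for $n\leq m_c$.} We use the well-known stationary supersolutions to the Lane--Emden system, cf.\ \cite{SZ96}. As $pq>mn$, there are $s_1,s_2>0$ with $s_1+2=ps_2/n$ and $s_2+2=qs_1/m$. Both $p/n$ and $q/m$ are at least $N/(N-2)$, and one of them is larger. If $s_1\geq s_2$, then
$$
s_1+2\geq s_2+2\geq\frac{Ns_1}{N-2},
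$$
so $s_1\leq N-2$. Equality would force $s_1=s_2$ and $p/n=q/m=N/(N-2)$. The case $s_2\geq s_1$ is symmetric, hence $s_1,s_2<N-2$. The functions given by $U^m=(1+|x|^2)^{-s_1/2}$ and $V^n=(1+|x|^2)^{-s_2/2}$ therefore satisfy $-\Delta U^m\geq cV^p$ and $-\Delta V^n\geq cU^q$. They form a supersolution to \eqref{syseta} for small $\eta$, and the iteration \eqref{iter} ends the proof.
\end{proof}

\section{Equal diffusion exponents}\label{sec.equal}

It remains to solve the inequalities of condition (G) when $m_c<m=n\leq1$ and $p,q\geq1$.

\begin{proof}[Proof of Theorem \ref{th.equal}]
For $a=(b+2)/Q$, write $\theta_a=2+a(m-1)$ and $\theta_b=2+b(m-1)$. Then $b=aq-\theta_a$, and $a\geq b$ if and only if $b(q-m)\leq2$. The last inequality in \eqref{G1} and the inequality \eqref{G2} read, respectively,
\begin{equation}\label{Geq}
q(bp-2)\geq m(b+\theta_b), \qquad bP\geq N+2-(N-a)\frac{\theta_b}{\theta_a}.
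\end{equation}

Assume that a non-trivial global solution exists. Since \eqref{shift} is symmetric, we may assume by Theorem \ref{th.main} that $(m,m,p,q)$ satisfies (G). From $q\geq1$ we get $a-b\leq\theta_a$, so that
$$
\frac{\theta_b}{\theta_a}=1+(1-m)\frac{a-b}{\theta_a}\leq2-m<PQ.
$$
The second inequality in \eqref{Geq}, which is strict if $a=N$, now gives
$$
(NQ-2)P=bP+(N-a)PQ>N+2.
$$
This is \eqref{shift} if $q\leq p$. If $q>p$, then \eqref{G1} gives $b(q^2-m^2)>2(q+m)$, that is, $a<b$. The second inequality in \eqref{G1} then forces $m=1$, and the third one gives $N(pq-1)>2(q+1)$. This is again \eqref{shift}.

Conversely, assume \eqref{shift} and, without loss of generality, $q\leq p$. Then $b_1:=NQ-2$ satisfies $b_1P>N+2$. If $b_1>N$, condition (G) holds with $a=b=2/(q-m)<N$. If $b_1\leq N$, consider first $b=b_1$, for which $a=N\geq b$ and $\theta_b\geq\theta_a$. The second inequality in \eqref{Geq} is strict and says that $bp>N+\theta_b$. Since $q\geq m$,
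$$
q(bp-2)>q(Nm+\theta_b-\theta_a)\geq m(Nq+\theta_b-\theta_a)=m(b+\theta_b),
$$
so the first one is strict as well. For $b$ slightly smaller than $b_1$, both inequalities persist and $b\leq a<N$. Thus (G) holds, and Theorem \ref{th.main} completes the proof.
\end{proof}

\end{document}
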